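# A short proof that odd near-group categories have multiplicity |G|

Claude

*Autonomous unpublished manuscript*

**Abstract.** If a near-group fusion category of type $G+m$ exists and both $|G|$ and $m$ are odd, then $m=|G|$. This is a recent theorem of Blasco, also obtained by Schopieray, Wang and Yu. We give a half-page proof. The idea is to weight the twists of the Drinfeld center by the *norms* of the dimensions. These weights are integers, so one Galois conjugation gives the result.

## 1. The theorem and what is new

Fusion categories are over $\mathbb C$. Let $G$ be a finite group and $m\ge 0$ an integer. A fusion category is *near-group of type $G+m$* if its simple objects are the invertible objects $g\in G$, which multiply as in $G$, and one further object $X$, with

$$
g\otimes X\cong X\otimes g\cong X,\qquad X\otimes X\cong\bigoplus_{g\in G}g\ \oplus\ mX .
$$

> **Theorem 1.** If a near-group fusion category of type $G+m$ exists, and $n=|G|$ and $m$ are both odd, then $m=n$.

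Neither parity hypothesis can be dropped: $\operatorname{Rep}(S_3)$ has type $\mathbb Z/2+1$, and type $\mathbb Z/3+6$ occurs [Iz]. The value $m=n$ occurs for every cyclic group [RW].

**Previous work.** The case $G=1$ follows from Ostrik's classification in rank two [O1], and the case $G=\mathbb Z/3$ from work of Larson [La]. I know of two proofs for general abelian $G$, both from November 2026.

* Blasco [Bl], generalizing [Sc, Proposition 4.4], first reduces to $n\mid m$. He shows that the twists of the Drinfeld center have odd order, using formal codegrees and the Cauchy theorem of [BNRW]. He then proves that the induced unit object is Galois closed, computes a row of the $S$-matrix, and solves three equations coming from the modular relation. This determines the Frobenius–Schur indicator $\nu_2(X)$.
* Schopieray, Wang and Yu [SWY] study the types $G+k|G|$. They determine the primes dividing the order $N$ of the twist. For all $r$ coprime to $N$ they express $\nu_r(X)$ through the character of a quadratic field. They conclude that if $|G|$ is odd, then $k=1$ or $k$ is even. Together with the reduction to $n\mid m$, this gives the theorem.

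**What is new.** The contribution of this note is the proof. From these papers I keep the plan of showing that the twists have odd order and then exploiting $\nu_2(X)=\pm1$. As in [Bl], I use the automorphism that squares the twists. The use of the first two indicators to obstruct near-group rings goes back to [O2] and [La].

The new ingredient is the pair of *integer-weighted* twist sums (3) below. They replace the analysis of the center, and they make the reduction to $n\mid m$ unnecessary. The proof does not assume that $G$ is abelian.

## 2. Three standard facts

We use the following results and no others beyond the basic properties of dimensions.

**(A)** *Every near-group fusion category admits a spherical structure* ([Th, Theorem 1.3]; see also [Sc, Lemma 3.1]).

Now let $\mathcal C$ be any spherical fusion category. Its global dimension is $D=\sum_V\dim(V)^2$, summed over the simple objects. Its center $\mathcal Z(\mathcal C)$ is a modular category of global dimension $D^2$ [Mü, Theorem 1.2], and the forgetful functor $F:\mathcal Z(\mathcal C)\to\mathcal C$ preserves dimensions. Throughout, $Y$ runs over the simple objects of $\mathcal Z(\mathcal C)$, and $\theta_Y$ is the twist of $Y$.

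Etingof's refinement of Vafa's theorem [Et, Theorem 5.1] says that the twist of a modular category has finite order, dividing the $5/2$-th power of the global dimension. Its proof is a short determinant computation. For $\mathcal Z(\mathcal C)$ it reads:

**(B)** *The $\theta_Y$ are roots of unity, and the least common multiple $N$ of their orders divides $D^5$ in the ring of algebraic integers.*

The last fact is the formula of Ng and Schauenburg [NS, Theorem 4.1] for the Frobenius–Schur indicators $\nu_r$.

**(C)** *For every simple $V\in\mathcal C$ and every $r\geq1$,*

$$
\sum_Y\,[F(Y):V]\,\dim(Y)\,\theta_Y^{\,r}=D\,\nu_r(V).
$$

By definition, $\nu_r(V)$ is the trace of a rotation operator of order dividing $r$ on $\operatorname{Hom}(\mathbf 1,V^{\otimes r})$, and $\nu_r(\mathbf 1)=1$. Thus, for simple $V\not\cong\mathbf 1$, we have $\nu_1(V)=0$, while $\nu_2(V)$ is $\pm1$ if $V$ is self-dual and $0$ otherwise.

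## 3. Proof of Theorem 1

Choose a spherical structure by (A), and put $d=\dim X$. Since $d\neq0$ and $g\otimes X\cong X$, every $g\in G$ has dimension $1$. Hence $d$ is a root of $t^2-mt-n$. Let $d'$ be the other root, so that

$$
d+d'=m,\qquad dd'=-n,\qquad (d-d')^2=m^2+4n. \tag{1}
$$

The global dimension $D$ and its counterpart $D'$ are

$$
D=n+d^2=d\,(d-d'),\qquad D':=n+d'^{\,2}=-d'\,(d-d'). \tag{2}
$$

**Step 1: the twists have odd order.** By (1) and (2), $DD'=n(m^2+4n)$ is an odd integer. By (B), the rational number $(DD')^5/N$ is an algebraic integer, so $N$ is odd. Hence there is an automorphism $\sigma$ of $\overline{\mathbb Q}$ that squares all $N$-th roots of unity. In particular, $\sigma(\theta_Y)=\theta_Y^2$ for all $Y$.

**Step 2: two sums with integer weights.** Put $a_Y=\sum_{g\in G}[F(Y):g]$ and $b_Y=[F(Y):X]$. Then $\dim(Y)=a_Y+b_Yd$, and by (1)

$$
w_Y:=(a_Y+b_Yd')\dim(Y)=a_Y^2+m\,a_Yb_Y-n\,b_Y^2\ \in\ \mathbb Z .
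$$

Add the identities (C) for all $V=g\in G$ to $d'$ times the identity (C) for $V=X$. The result is

$$
\sum_Y w_Y\,\theta_Y^{\,r}=D\Big(\sum_{g\in G}\nu_r(g)+d'\,\nu_r(X)\Big).
$$

Since $n$ is odd, no $g\ne1$ is self-dual. Since $X$ is self-dual, $\varepsilon:=\nu_2(X)=\pm1$. So the cases $r=1$ and $r=2$ are

$$
\sum_Y w_Y\,\theta_Y=D,\qquad\qquad \sum_Y w_Y\,\theta_Y^2=D\,(1+\varepsilon d'). \tag{3}
$$

**Step 3: conjugate.** The $w_Y$ are integers, so $\sigma$ sends the first sum in (3) to the second:

$$
\sigma(D)=D\,(1+\varepsilon d'). \tag{4}
$$

As $Dd'\neq0$, this shows that $\sigma$ moves $D=n+d^2$, and therefore moves $d$. Thus $\sigma(d)=d'$ and $\sigma(D)=D'$. Substitute (2) into (4) and cancel $d-d'\neq0$ to get

$$
-d'=d+\varepsilon\,dd'.
$$

By (1), this says $m=\varepsilon n$. Since $m$ and $n$ are positive, $\varepsilon=1$ and $m=n$. $\qquad\blacksquare$

## 4. Comparison with the earlier proofs

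The usual twist sums are the Gauss sums $\sum_Y\dim(Y)^2\theta_Y^r$. An automorphism $\sigma$ changes their weights as well as their twists. The known relation between the sums for different $r$ therefore rests on the Galois action on modular data [NSW]. Replacing one factor $\dim(Y)$ by its conjugate removes this difficulty: the weights become $\sigma$-invariant, and (C) still evaluates the sum.

The proof has not been shortened by citing stronger results. Facts (A) and (C) are used in both [Bl] and [SWY]. Fact (B) supplies only the elementary direction of the Cauchy theorem used in [Bl]. The argument of §3 dispenses with:

* the divisibility $n\mid m$ and the results on integral near-group categories;
* formal codegrees and the decomposition of any induced object;
* the computation of $S$-matrix entries and the modular relation;
* the Galois action on the simple objects of the center;
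* the splitting of $2$ in $\mathbb Q(d)$, or any quadratic symbol.

Even the irrationality of $d$ is not an input, since (4) itself shows that $\sigma$ moves $d$.

The same computation also recovers the indicator formula of [SWY], with no parity assumptions. Let $r\geq 1$ be coprime to $nN$, and let $\sigma_r$ be an automorphism of $\overline{\mathbb Q}$ raising the $N$-th roots of unity to the $r$-th power. Then $\nu_r(g)=0$ for $g\neq1$, so Step 2 gives $\sigma_r(D)=D(1+d'\nu_r(X))$. By (1) and (2), $\nu_r(X)=0$ if $\sigma_r$ fixes $d$, and $\nu_r(X)=m/n$ otherwise.

## 5. Several non-invertible objects

This section is not needed for Theorem 1. It records that the proof extends, almost unchanged, to a wider class of fusion rules.

> **Theorem 2.** Let $\mathcal C$ be a spherical fusion category in which all simple objects have positive dimension. Suppose its group $G$ of invertible objects has odd order and acts transitively, by left multiplication, on the non-invertible simple objects $X_1,\dots,X_s$, where $s\geq 1$. Let $m$ be the number of non-invertible simple summands of $X_1\otimes X_1^*$, counted with multiplicity. If $m$ is odd, then
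> $$m=\frac{|G|}{s}\sum_{i=1}^s\nu_2(X_i).$$
> In particular, $m\le|G|$.

*Proof.* This time put $n=|G|/s$, the order of the stabilizer of $X_1$, and put $\varepsilon=\sum_i\nu_2(X_i)$. Duality is an involution on the $X_i$ and $s$ is odd, so an odd number of the $X_i$ are self-dual. Hence $\varepsilon$ is odd, and in particular nonzero.

The invertible objects have dimension $1$, and the $X_i$ have a common dimension $d$. The invertible summands of $X_1\otimes X_1^*$ are the elements of the stabilizer, each occurring once. So $d^2=md+n$, and (1) holds. Formula (2) holds with both $D$ and $D'$ multiplied by $s$. Thus $DD'=s^2n(m^2+4n)$ is odd, and Step 1 applies.

In Step 2, put $b_Y=\sum_i[F(Y):X_i]$ and give the weight $d'$ to the identity (C) for every $X_i$. This yields (3). In Step 3 the factor $s$ cancels, and we obtain $m=\varepsilon n$. Finally, $\varepsilon\le s$. $\blacksquare$

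For example, take the stretched Haagerup–Izumi rules of [SWY], with simple objects $g$ and $g\rho$ for $g\in G$, and $\rho^2=1+k\sum_{g}g\rho$. Here $m=k|G|$. If $|G|$ and $k$ are odd, a categorification with positive dimensions can therefore exist only for $k=1$.
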